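\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}_{\mathrm{m}}}
\def\HH{\mathcal{H}}
\def\CA{\mathscr{A}}
\def\CB{\mathscr{B}}
\def\CE{\mathscr{E}}
\def\CS{\mathscr{S}}
\def\CT{\mathscr{T}}
\def\CU{\mathscr{U}}
\def\CV{\mathscr{V}}
\def\CW{\mathscr{W}}
\def\CX{\mathscr{X}}
\def\CY{\mathscr{Y}}
\def\CZ{\mathscr{Z}}
\def\ay{\mathbf{i}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
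\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral higher Chow cycles]{Explicit generators for the integral higher Chow groups of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 19E15, 19F27, 11R18}

\begin{abstract}
We give a closed formula, in every weight $n$, for an integral higher Chow cycle with regulator $(n-1)!\,N^{n-1}Li_n(\zeta_N)$, and reduce this cycle modulo $N$ at the level of chains. We obtain explicit cycles which generate $CH^n(F,2n-1)$ over $\ZZ$ when $F$ is an abelian number field or a finite field, and which generate its torsion for any field. The factor $(n-1)!\,N^{n-1}$ is shown to be optimal when $\phi(N)\geq\max(4,n-4)$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq2$, and let $\zeta_N$ be a root of unity of order $N$. Beilinson \cite{Be} showed that
\[
CH^n(\QQ(\zeta_N),2n-1)\otimes\QQ\;\cong\; H^1_{\mathcal M}(\QQ(\zeta_N),\QQ(n))
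\]
is spanned by the conjugates of a class $\Xi$ whose regulator is $Li_n(\zeta_N)$. Kerr and Yang \cite{KY} represented $\Xi$ by a higher Chow cycle, made of one main term and several correction terms, and computed its regulator by the formula of \cite{KLM}. They also proposed explicit correction terms, according to which $(n-3)N^{n-1}\Xi$ would be integral for $n\geq4$. They suggested using such cycles to study the integral group, and in particular its torsion.

Li \cite{Li} has since constructed the integral regulator needed for this. Kerr and Li \cite[\S5]{KL} then found that the first weight $4$ cycle of \cite{KY} is not closed, and replaced it by a cycle with eight terms and regulator $6N^3Li_4(\zeta_N)$. Their computation of torsion in weight $n$ \cite[Prop.~5.2]{KL} assumes the existence of normalized, $\RR$-proper cycles with regulator $(n-1)!\,N^{n-1}Li_n(\zeta_N)$, which they supply for $n\leq4$. More is known in weight $2$: see \cite{Pe,Zi} for generators of the torsion, and \cite{BJGRY} for generators modulo torsion over many imaginary quadratic fields.

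Here we treat all weights, and the whole integral group. The starting point is that no correction terms are needed. For $\xi^N=1$, the sum
\begin{equation}\label{eq:intro}
(-1)^n\sum_{\nu\in\mathfrak S_{n-1}}\sgn(\nu)\left(1-x_1,\,1-\tfrac{x_2}{x_1},\,\ldots,\,1-\tfrac{\xi}{x_{n-1}},\;x_{\nu(1)}^N,\ldots,x_{\nu(n-1)}^N\right)
\end{equation}
is a normalized, $\RR$-proper cycle $\CZ_{n,N}(\xi)$, and
\[
AJ(\CZ_{n,N}(\xi))=(n-1)!\,N^{n-1}Li_n(\xi)\quad\text{in }\CC/(2\pi\ay)^n\ZZ
\]
(Theorems \ref{thm:cycle} and \ref{thm:AJ}). Modulo $N$, an explicit homology connects it to the product of the point $1-\xi$ with $n-1$ Bott elements (Proposition \ref{prop:cong}). From these two facts we deduce the following.
\begin{itemize}
\item For an abelian number field $F$, \emph{every} class in $CH^n(F,2n-1)$ is represented by an integer combination of norms of products of precycles from a short explicit list (Theorems \ref{thm:divide} and \ref{thm:main}). No prime is inverted.
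\item Closed formulas give a generator of the torsion subgroup for every number field, and of the whole group for every finite field (Theorems \ref{thm:tors} and \ref{thm:finite}).
\item Up to sign, the \'etale class of \eqref{eq:intro} is the cyclotomic element of Soul\'e and Deligne \cite{So,De}, modulo every integer (Theorem \ref{thm:soule}).
\item The exact denominator of $\Xi$ is $(n-1)!\,N^{n-1}$ whenever $\phi(N)\geq\max(4,n-4)$, whereas for each $N\geq2$ it is smaller in some weights. If $N\nmid6$, then $(n-3)N^{n-1}\Xi$ is not integral for any $n\geq4$ (Theorem \ref{thm:denom} and Remark \ref{rem:KY}).
\end{itemize}

The cycles in the first item are obtained by dividing combinations of \eqref{eq:intro} by integers. The formula for the quotient depends on a solution of a multiplicative equation in a cyclotomic field, much as fundamental units are found by extracting roots of cyclotomic units. This step cannot be omitted in general (Remark \ref{rem:needed}). For $F=\QQ$, it can be omitted in all weights if and only if Vandiver's conjecture holds (Proposition \ref{prop:vandiver}), a question we leave open.

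Each term of \eqref{eq:intro} is a polylogarithm cycle of Totaro \cite{To} and Bloch--Kriz \cite{BKr}, modified by $N^{\text{th}}$ powers as in \cite{Pe,KY}. The sum over $\nu$ can be viewed as a shuffle power in the cosimplicial model of the path space of $\GG$, cf.\ \cite[\S3]{DG}. With $\QQ_\ell$-coefficients, the third item is Conjecture 6.2 of \cite{BKa}. It was proved by Huber and Wildeshaus \cite{HW} following Beilinson and Deligne, and again in \cite{HK}. Combined with \cite{Vo}, that theorem implies that $(n-1)!\,N^{n-1}\Xi$ comes from some integral class, but it provides no cycle. We do not use it.

\section{The higher Chow cycles}

\subsection{Notation}
Throughout, $n\geq2$ and $m:=n-1$. Let $F$ be a field and $\square=\PP^1\setminus\{1\}$. We write $Z^n(F,r)$ for the group of codimension $n$ cycles on $\square^r_F$ which meet all faces properly, modulo degenerate cycles. It is a free abelian group, and its elements are called \emph{precycles}. The differential is
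\[
\partial=\sum_{i=1}^r(-1)^{i-1}(\partial_i^0-\partial_i^\infty),
\]
and we abbreviate
\[
\HH_n(F):=CH^n(F,2n-1)=H_{2n-1}(Z^n(F,\bullet)).
\]
Concatenation of coordinates defines a product $\times$ which obeys the Leibniz rule; powers of precycles refer to this product. For a finite extension $K/F$, pushforward is written $\Nm_{K/F}$, and base change is suppressed. A tuple $(f_1,\ldots,f_r)$ of rational functions stands for the closure of its image, intersected with $\square^r$. For $a\in F^*$, let $[a]\in Z^1(F,1)$ be the corresponding point, with $[1]=0$.

\subsection{Results from the literature}\label{sec:known}
We shall use the following.

\medskip\noindent\textbf{(A)} Let $M$ be invertible in $F$. For $r\geq n$ there are isomorphisms
\[
H_r(Z^n(F,\bullet)/M)\cong H^{2n-r}(F,\mu_M^{\otimes n})
\]
\cite{GL2,Vo}. They are compatible with base change and norms, and with products up to signs depending only on the degrees. In weight one they are given by Kummer theory. In particular we have an injection and a (Bockstein) surjection
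\[
c_M:\HH_n(F)/M\hookrightarrow H^1(F,\mu_M^{\otimes n}),\qquad H^0(F,\mu_M^{\otimes n})\twoheadrightarrow\HH_n(F)[M].
\]

\medskip\noindent\textbf{(B)} If $F$ is a number field, then $\HH_n(F)$ is finitely generated and the Bockstein map is bijective (\cite[Ch.~VI]{We}, \cite[\S5]{KL}). Thus the torsion of $\HH_n(F)$ injects into that of any finite extension. It is cyclic, of order $w_n(F)$, where $\ord_p w_n(F)$ is the minimum of $\ord_p(\chi^n-1)$ over the values $\chi$ of the $p$-adic cyclotomic character of $F$.

\medskip\noindent\textbf{(C)} There is a homomorphism $AJ:\HH_n(\CC)\to\CC/(2\pi\ay)^n\ZZ$ refining Beilinson's regulator (\cite{Li}, \cite[\S4]{KL}). Put $T_{z}=z^{-1}[-\infty,0]$, oriented towards $z=0$. A precycle is \emph{$\RR$-proper} if its components meet each $T_{z_1}\cap\cdots\cap T_{z_k}$, and its intersections with the faces, properly. If $Z$ is $\RR$-proper and all $\partial_i^0Z$ and $\partial_i^\infty Z$ vanish, then $AJ(Z)$ is given by the formula of \cite{KLM}. If moreover $Z$ misses $T_{z_1}\cap\cdots\cap T_{z_n}$, that formula reduces \cite[Lemma 3.4]{KY} to
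\begin{equation}\label{eq:KLM}
AJ(Z)=\int_{Z\cap T_{z_1}\cap\cdots\cap T_{z_{m}}}\log(z_n)\,\frac{dz_{n+1}}{z_{n+1}}\wedge\cdots\wedge\frac{dz_{2n-1}}{z_{2n-1}}.
\end{equation}
We use the product orientation, and take \eqref{eq:KLM} as fixing the sign of $AJ$.

\medskip\noindent\textbf{(D)} Over a number field $F$, a class $x$ is torsion as soon as $AJ(\sigma x)$ is torsion for all $\sigma:F\to\CC$ \cite{Bo,Bu}. For $\omega$ of order $N\geq3$, let $\Xi(\omega)\in\HH_n(\QQ(\mu_N))\otimes\QQ$ be the class with regulators $(Li_n(\sigma\omega))_\sigma$. These classes span $\HH_n(\QQ(\mu_N))\otimes\QQ$ (\cite{Be}, \cite[Cor.~3.8]{KY}).

\subsection{The construction}
Let $F$ be any field, $N\geq1$, and $\xi\in F$ with $\xi^N=1$. We do not require $\xi$ to have order $N$. For $x=(x_1,\ldots,x_m)\in\GG^m$, put $x_0=1$ and $x_n=\xi$, and let
\[
\iota(x):=\left(1-\tfrac{x_1}{x_0},\,1-\tfrac{x_2}{x_1},\,\ldots,\,1-\tfrac{x_n}{x_{m}}\right)\in\square^n.
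\]
The coordinates $t_i=1/(1-z_i)$ identify $\square^n$ with $\mathbb A^n$, and take the faces $z_i=0$ and $z_i=\infty$ to $t_i=1$ and $t_i=0$. Since $t_i\circ\iota=x_{i-1}/x_i$, the map $\iota$ is an isomorphism onto the closed subvariety
\begin{equation}\label{eq:torus}
\xi\,t_1\cdots t_n=1.
\end{equation}
Any $m$ of the $t_i$ are coordinates on this torus. Define
\[
\CZ_{n,N}(\xi):=(-1)^n\sum_{\nu\in\mathfrak S_m}\sgn(\nu)\,Z_\nu,\qquad Z_\nu:=\left(\iota(x),\,x_{\nu(1)}^N,\ldots,x_{\nu(m)}^N\right).
\]
For example,
\begin{align*}
\CZ_{2,N}(\xi)&=\left(1-x,\,1-\tfrac{\xi}{x},\,x^N\right),\\
\CZ_{3,N}(\xi)&=\left(1-x,\,1-\tfrac yx,\,1-\tfrac\xi y,\,y^N,x^N\right)-\left(1-x,\,1-\tfrac yx,\,1-\tfrac\xi y,\,x^N,y^N\right).
\end{align*}
It is convenient to set $\CZ_{1,N}(\xi):=-[1-\xi]$ for $\xi\neq1$, and $\CZ_{1,N}(1):=0$.

\begin{thm}\label{thm:cycle}
$\CZ_{n,N}(\xi)$ belongs to $Z^n(F,2n-1)$, and is killed by every $\partial_i^0$ and every $\partial_i^\infty$.
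\end{thm}

\begin{proof}
As $\iota$ is a closed immersion, the parametrization identifies $Z_\nu$ with
\[
U=\{x\in\GG^m\mid x_j^N\neq1\text{ for }1\leq j\leq m\}.
\]
No coordinate is infinite on $U$, and the last $m$ coordinates are nonzero. The faces $z_1=0$ and $z_n=0$ correspond to $x_1=1$ and $x_m=\xi$, so they also miss $U$. There remain the faces $z_i=0$ with $2\leq i\leq m$. They are met transversally in any combination, because $t_1,\ldots,t_m$ are coordinates on $U$. On such a face we have $x_{i-1}=x_i$. Hence $\partial_i^0Z_\nu=\partial_i^0Z_{\nu'}$ for $\nu'=(i-1\;\,i)\circ\nu$, and the terms cancel in pairs.
\end{proof}

\subsection{Computing the integral regulator}

\begin{thm}\label{thm:AJ}
For $F\subset\CC$, the cycle $\CZ_{n,N}(\xi)$ is $\RR$-proper, and
\[
AJ(\CZ_{n,N}(\xi))=(n-1)!\,N^{n-1}Li_n(\xi)\in\CC/(2\pi\ay)^n\ZZ.
\]
\end{thm}

\begin{proof}
For $i\leq n$, the chain $T_{z_i}$ is given on $U$ by $t_i\in(0,1]$, and the face $z_i=0$ by $t_i=1$. Conditions of these two kinds on at most $m$ of the indices are transverse. If they are imposed on all $n$ indices, then \eqref{eq:torus} and $|\xi|=1$ force $t_1=1$, which does not happen on $U$. So the cycle is $\RR$-proper and \eqref{eq:KLM} applies.

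We have $z_n=1-\xi t_1\cdots t_m$ and $x_j=(t_1\cdots t_j)^{-1}$. For every $\nu$, therefore,
\[
\sgn(\nu)\,d\log x_{\nu(1)}^N\wedge\cdots\wedge d\log x_{\nu(m)}^N=(-N)^m\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_m}{t_m}.
\]
All $m!$ terms thus contribute equally, and
\[
AJ(\CZ_{n,N}(\xi))=-m!\,N^m\int_{[0,1]^m}\log(1-\xi t_1\cdots t_m)\,\frac{dt_1\cdots dt_m}{t_1\cdots t_m}=m!\,N^m\sum_{k\geq1}\frac{\xi^k}{k^n}.\qedhere
\]
\end{proof}

This verifies the hypothesis of \cite[Prop.~5.2]{KL} in all weights. By (D), it also shows that $\CZ_{n,N}(\omega)$ represents $(n-1)!\,N^{n-1}\Xi(\omega)$ when $\omega$ has order $N$.

\section{Reduction modulo $N$}

In this section $F$ is still an arbitrary field.

\subsection{Precycles of codimension one}
For $a\in F^*$ put $\ell_a(v)=\frac{v-a}{v-1}$. Then $\ell_a(0)=a$, $\ell_a(\infty)=1$, and the divisor of $\ell_a$ on $\square$ is $[a]$. Given $f,f_1,\ldots,f_r\in F(v)^*$, all taking the value $1$ at $v=0$ and $v=\infty$, define a curve and a surface
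\[
C(f):=(v,f(v)),\qquad S(f_1,\ldots,f_r):=\left(v,\,u,\,\frac{(u-f_1)\cdots(u-f_r)}{(u-f_1\cdots f_r)(u-1)^{r-1}}\right).
\]

\begin{lem}\label{lem:div}
These are precycles, with
\[
\partial C(f)=-\dv(f)|_\square,\qquad \partial S(f_1,\ldots,f_r)=\sum_jC(f_j)-C(f_1\cdots f_r).
\]
\end{lem}

\begin{proof}
The assertion for $C(f)$ is clear. Call the third coordinate $w$. At $v=0$ or $\infty$, the equation satisfied by $S$ becomes $(w-1)(u-1)^r=0$, which has no solution in $\square^2$. So the divisor $S$ contains no vertex, hence no face, and is a precycle. The components of $\partial S$ which do not dominate the $v$-line are degenerate. The others may be computed over $F(v)$. There the third coordinate equals $1$ at $u=0,\infty$, and its divisor on $\square$ is $\sum_j[f_j]-[f_1\cdots f_r]$.
\end{proof}

For $\xi^N=1$, set
\[
\Gamma_N(\xi):=C(\ell_\xi^N),\qquad\text{so that}\qquad\partial\Gamma_N(\xi)=-N[\xi].
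\]
Modulo $N$ this is the Bott element: if $N$ is invertible in $F$, its class in $H^0(F,\mu_N)$ is $\xi$, up to a universal sign.

\subsection{Lowering the weight}
Let $H\subset\GG\times\square^2$ be the divisor in the coordinates $(x,v,w)$ with equation
\[
w\,(v-x^N)(v-1)^{N-1}=(v-x)^N,
\]
homogenized in $v$ and in $w$. Write $H_x$ for its fibres. Setting $v=0$ or $v=\infty$ gives $w=1$, so $H$ misses these two faces. In particular it contains no fibre $\{x\}\times\square^2$, and is flat over $\GG$. It meets $w=0$ in $N$ times the graph of $v=x$, and meets $w=\infty$ in the graph of $v=x^N$. Finally,
\[
H_1=\emptyset,\qquad H_\xi=\Gamma_N(\xi).
\]
We now alter the last coordinate of $\CZ_{n,N}(\xi)$ in two ways:
\begin{align*}
\CY_{n,N}(\xi)&:=(-1)^n\sum_{\nu\in\mathfrak S_m}\sgn(\nu)\left(\iota(x),\,x_{\nu(1)}^N,\ldots,x_{\nu(m-1)}^N,\,x_{\nu(m)}\right),\\
\CW_{n,N}(\xi)&:=(-1)^n\sum_{\nu\in\mathfrak S_m}\sgn(\nu)\left(\iota(x),\,x_{\nu(1)}^N,\ldots,x_{\nu(m-1)}^N,\,H_{x_{\nu(m)}}\right).
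\end{align*}
In the second line, the $\nu^{\text{th}}$ term is the pullback of $H$ by $x_{\nu(m)}$, embedded in $\square^{2n}$ as indicated.

\begin{prop}\label{prop:lower}
These are precycles of codimension $n$. Omitting $N$ and $\xi$ from the notation, we have
\[
\partial\CY_n=(-1)^n\CZ_{n-1}\times[\xi],\qquad
\partial\CW_n=\CZ_n-N\CY_n+(-1)^n\CZ_{n-1}\times\Gamma_N(\xi).
\]
\end{prop}

\begin{proof}
Each term of $\CY_n$ or $\CW_n$ is flat over $\GG^m$ and has empty fibres over $x_1=1$. The same holds for the intersections of a term of $\CW_n$ with $w=0$ and $w=\infty$. The only other faces which are met are $z_i=0$ for $2\leq i\leq n$. As $t_2,\ldots,t_n$ are coordinates on $\GG^m$, all intersections with faces are proper, and $\partial_i^0$ is computed by setting $x_{i-1}=x_i$.

For $2\leq i\leq m$ the terms cancel in pairs, as in Theorem \ref{thm:cycle}. For $i=n$ we set $x_m=\xi$. A term with $\nu(m)\neq m$ then has a coordinate $x_m^N=1$, and disappears. The terms with $\nu(m)=m$ give
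\[
\partial_n^0\CY_n=-\CZ_{n-1}\times[\xi],\qquad\partial_n^0\CW_n=-\CZ_{n-1}\times H_\xi.
\]
Lastly $\partial_{2n}^0\CW_n=N\CY_n$ and $\partial_{2n}^\infty\CW_n=\CZ_n$. Inserting the signs in $\partial$ gives the result.
\end{proof}

\subsection{Elementary precycles}
Call a precycle \emph{elementary} if it is an integer combination of norms, from finite extensions, of products of precycles of the six types
\begin{equation}\label{eq:list}
[a],\quad C(f),\quad S(f_1,\ldots,f_r),\quad\CZ_{k,N}(\xi),\quad\CY_{k,N}(\xi),\quad\CW_{k,N}(\xi).
\end{equation}
Elementary precycles are stable under base change, norms and products. By Lemma \ref{lem:div} and Proposition \ref{prop:lower}, they are stable under $\partial$. We write $\CA\equiv\CB\pmod q$ if $\CA-\CB$ is $q$ times an elementary precycle.

Two elementary precycles will be used repeatedly. The first is defined by $\CV_{1,N}(\xi):=0$ and
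\[
\CV_{n,N}(\xi):=\CW_{n,N}(\xi)+(-1)^{n-1}\CV_{n-1,N}(\xi)\times\Gamma_N(\xi).
\]
For the second, let $q\mid N$ and $i\geq1$. Put $\zeta=\xi^{N/q}$ and $g=\ell_{\xi^i}^{N/q}\ell_\zeta^{-i}$, so that $g(0)=g(\infty)=1$, and define
\[
\CS_{N,q}(\xi,i):=\sum_{j=0}^{m-1}\bigl(i\,\Gamma_q(\zeta)\bigr)^{j}\times S\bigl(\underbrace{\ell_\zeta^q,\ldots,\ell_\zeta^q}_{i},\underbrace{g,\ldots,g}_{q}\bigr)\times\Gamma_N(\xi^i)^{m-1-j}.
\]
Write $\kappa:=-(-1)^{n(n-1)/2}$.

\begin{prop}\label{prop:cong}
With this notation,
\begin{align}
\partial\CV_{n,N}(\xi)&\equiv\CZ_{n,N}(\xi)-\kappa\,[1-\xi]\times\Gamma_N(\xi)^m\pmod N,\label{eq:V}\\
\partial\CS_{N,q}(\xi,i)&\equiv i^m\,\Gamma_q(\xi^{N/q})^m-\Gamma_N(\xi^i)^m\pmod q.\label{eq:S}
\end{align}
Consequently, if $q$ is invertible in $F$, then
\begin{equation}\label{eq:etale}
c_q(\CZ_{n,N}(\xi))=\pm\,(1-\xi)\cup(\xi^{N/q})^{\otimes m}\in H^1(F,\mu_q^{\otimes n}),
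\end{equation}
with a sign depending only on $n$. For $\xi=1$, the terms involving $1-\xi$ are to be read as zero.
\end{prop}

\begin{proof}
Since $\partial\Gamma_N(\xi)\equiv0\pmod N$, the first congruence follows from Proposition \ref{prop:lower} by induction on $n$. By Lemma \ref{lem:div}, the middle factor in $\CS_{N,q}(\xi,i)$ has boundary
\[
i\,\Gamma_q(\zeta)+q\,C(g)-\Gamma_N(\xi^i).
\]
The other factors have even degree and are closed modulo $q$, so the sum telescopes to \eqref{eq:S}. Now \eqref{eq:V} and the case $i=1$ of \eqref{eq:S} show that $\CZ_{n,N}(\xi)$ is homologous modulo $q$ to $\kappa[1-\xi]\times\Gamma_q(\zeta)^m$. By (A), this gives \eqref{eq:etale}.
\end{proof}

\section{Implications for torsion and \'etale classes}

\subsection{Number fields}
For a root of unity $\xi\in\bar\QQ$ of order $N$, put
\[
\CT(\xi):=\CZ_{n,N}(\xi)+(-1)^n\CZ_{n,N}(\xi^{-1}).
\]
If $\sigma\xi=e^{2\pi\ay a/N}$ with $0\leq a<N$, then Theorem \ref{thm:AJ} and the Fourier series of the Bernoulli polynomial $B_n$ give, as in \cite[Prop.~5.2]{KL},
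\begin{equation}\label{eq:bern}
(2\pi\ay)^{-n}AJ(\sigma\CT(\xi))=-\frac{N^nB_n(a/N)}{nN}\in\QQ/\ZZ.
\end{equation}
So $\CT(\xi)$ is torsion, by (D).

\begin{lem}\label{lem:tors}
\textup{(a)} If $\xi$ has order $N>2$, a power of the prime $p$, then the order of $AJ(\sigma\CT(\xi))$ has the same $p$-part as $nN$.

\textup{(b)} If $L\supset\mu_{2p}$ is a number field and $\xi$ generates the $p$-primary part of $\mu(L)$, then the $p$-primary torsion of $\HH_n(L)$ consists of multiples of $\CT(\xi)$.

\textup{(c)} For any number field $F$, a class $x\in\HH_n(F)$ with $AJ(\sigma x)=0$ for all $\sigma:F\to\CC$ is zero.
\end{lem}

\begin{proof}
We have $N^nB_n(a/N)=\sum_j\binom njB_jN^ja^{n-j}$. For $j\geq1$, the number $B_jN^j$ is divisible by $p$, because $\ord_pB_j\geq-1$, $B_1=-\frac12$ and $N>2$. So the sum is a $p$-adic unit, and \eqref{eq:bern} gives (a).

In (b), the cyclotomic character of $L$ has image $1+N\ZZ_p$, where $N$ is the order of $\xi$. Hence $\ord_pw_n(L)=\ord_p(nN)$, and (b) follows from (a) and (B). We also see that each $AJ\circ\sigma$ is injective on the $p$-primary torsion of $\HH_n(L)$. In (c), the class $x$ is torsion by (D), and its $p$-primary component vanishes in $\HH_n(F(\mu_{2p}))$ for every $p$. By (B), $x=0$.
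\end{proof}

Given a number field $F$ and a prime $p$, define a cycle $\CT_p$ over $F$ as follows.
\begin{enumerate}
\item[(i)] If $p$ is odd or $\sqrt{-1}\in F$, let $L=F(\mu_{2p})$, let $\xi$ generate the $p$-primary part of $\mu(L)$, and put $\CT_p:=\Nm_{L/F}\CT(\xi)$.
\item[(ii)] If $p=2$, $\sqrt{-1}\notin F$ and $n$ is even, choose $\xi$ of $2$-power order $N$, as large as possible subject to $\xi+\xi^{-1}\in F$. Put $\CT_2:=\Nm_{F(\xi)/F}\CZ_{n,N}(\xi)$.
\item[(iii)] If $p=2$, $\sqrt{-1}\notin F$ and $n$ is odd, let $\CT_2$ be
\[
\CE_n:=\sum_{j=0}^{m}\Gamma_2(-1)^j\times[-1]\times\Gamma_2(-1)^{m-j}.
\]
\end{enumerate}

\begin{thm}\label{thm:tors}
Let $F$ be any number field, and $w=w_n(F)$. The torsion subgroup of $CH^n(F,2n-1)$ is generated by
\[
\sum_{p\mid w}\frac{w}{p^{\ord_pw}}\,\CT_p.
\]
\end{thm}

\begin{proof}
It suffices to show that $\CT_p$ is torsion and that its $p$-primary component generates the $p$-primary torsion.

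In case (i), the degree $[L:F]$ is prime to $p$. So the norm is surjective on $p$-primary torsion, and Lemma \ref{lem:tors}(b) applies.

In case (ii), we have $N\geq4$, the extension $F(\xi)/F$ is quadratic, and $\CT_2$ becomes $\CT(\xi)$ over $F(\xi)$. So $\CT_2$ is torsion, of order divisible by the $2$-part of $nN$. On the other hand, $N$ is the largest power of $2$ such that all values of the $2$-adic cyclotomic character are $\pm1$ modulo $N$. As $n$ is even, this gives $\ord_2w=\ord_2(nN)$.

In case (iii), some value of that character is $3$ modulo $4$, so $\ord_2w=1$. The cycle $\CE_n=-\frac12\partial(\Gamma_2(-1)^n)$ is the Bockstein of the nonzero element of $H^0(F,\mu_2^{\otimes n})$. It has order $2$ by (B).
\end{proof}

\begin{rem}\label{rem:Qeven}
For $F=\QQ$ and $n$ even, the group $\HH_n(\QQ)$ is finite, and its order $w_n(\QQ)$ is the denominator of $B_n/2n$. Since $AJ(\CZ_{n,1}(1))=-(2\pi\ay)^nB_n/2n$, the single cycle $\CZ_{n,1}(1)$ is a generator, as anticipated in \cite[\S5]{KL}. Its order is $24$, $240$, $504$, $480$ for $n=2,4,6,8$.
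\end{rem}

\subsection{Finite fields}

\begin{thm}\label{thm:finite}
Let $k$ be a finite field, $L$ its extension of degree $n$, and $N=|L^*|$. For $\xi\in L\setminus\{0,1\}$, the cycle $\Nm_{L/k}\CZ_{n,N}(\xi)$ generates $CH^n(k,2n-1)$ if and only if $\xi$ and $1-\xi$ both generate $L^*$. Such a $\xi$ always exists.
\end{thm}

\begin{proof}
The group $\HH_n(k)$ is cyclic of order $N=|k|^n-1$ \cite[Ch.~VI]{We}. So is $H^1(k,\mu_N^{\otimes n})$, since Frobenius acts trivially on $\mu_N^{\otimes n}$. Hence $c_N$ is bijective. The corestriction
\[
L^*\otimes\mu_N^{\otimes m}=H^1(L,\mu_N^{\otimes n})\longrightarrow H^1(k,\mu_N^{\otimes n})
\]
is onto because $k$ has cohomological dimension one, and so it too is bijective. By \eqref{eq:etale}, our cycle corresponds to $\pm(1-\xi)\otimes\xi^{\otimes m}$, which is a generator exactly when its factors are. Finally, every finite field with more than two elements contains two generators of its multiplicative group with sum $1$. This was conjectured by Golomb and is proved in \cite{CM}.
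\end{proof}

\begin{cor}
For an arbitrary field $F$, the torsion of $CH^n(F,2n-1)$ is generated by the cycles of Theorems \ref{thm:tors} and \ref{thm:finite} attached to the subfields of $F$ which are finite over the prime field.
\end{cor}

\begin{proof}
For $M$ invertible in $F$, the group $H^0(F,\mu_M^{\otimes n})$ is already attained over such a subfield, so (A) applies. In characteristic $p$ there is no $p$-torsion, as $H_{2n}(Z^n(F,\bullet)/p)=0$ by \cite{GL1}.
\end{proof}

\subsection{The Soul\'e--Deligne elements}

\begin{thm}\label{thm:soule}
Let $F$ be a number field, $\xi\in F$ with $\xi^N=1$, and $M\geq1$. Let $\alpha$ run over the solutions of $\alpha^M=\xi$ up to conjugacy over $F$. Then
\begin{equation}\label{eq:dist}
\CZ_{n,N}(\xi)=\sum_\alpha\Nm_{F(\alpha)/F}\CZ_{n,MN}(\alpha)\quad\text{in }\HH_n(F),
\end{equation}
and, with a sign depending only on $n$,
\[
c_M(\CZ_{n,N}(\xi))=\pm\sum_{\alpha\neq1}\cores_{F(\alpha)/F}\left((1-\alpha)\cup(\alpha^N)^{\otimes m}\right)\in H^1(F,\mu_M^{\otimes n}).
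\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:AJ} and the identity $Li_n(z)=M^{m}\sum_{y^M=z}Li_n(y)$, the two sides of \eqref{eq:dist} have the same regulator at every embedding. They are equal by Lemma \ref{lem:tors}(c). Now apply \eqref{eq:etale} to each term, with $q=M$.
\end{proof}

As $M$ runs over the powers of a prime, the right-hand side is by definition the Soul\'e--Deligne element; compare \cite[Def.~1.4.2 and Cor.~1.4.4]{HK}.

\section{Representatives for all integral classes}

Suppose that the class of a cycle $\CA$ is divisible by $M$. If we can exhibit $\CU$ with $\partial\CU\equiv\CA\pmod M$, then $\frac1M(\CA-\partial\CU)$ is an integral cycle representing a quotient. Proposition \ref{prop:cong} reduces the search for $\CU$ to a question about multiplicative groups.

\subsection{Twisted Kummer theory}\label{sec:kummer}
Let $p$ be a prime, and $F$ a number field containing $\mu_{2p}$. Let $q_0$ be the order of the $p$-primary part of $\mu(F)$, and let $q\geq q_0$ be a power of $p$. Put
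\[
L=F(\mu_q),\qquad s=1+q_0,\qquad c=s^m,\qquad q'=q\,p^{\ord_pm}.
\]
The group $G=\mathrm{Gal}(L/F)$ is cyclic of order $q/q_0$, with a generator $\tau$ acting on $\mu_q$ as the $s^{\text{th}}$ power. The Galois action on $W=\mu_{q'}^{\otimes m}$ factors through $G$, and $\tau$ acts by $c$. For a generator $\beta$ of $W$, we may therefore define
\[
\psi:L^*\to H^1(F,\mu_{q'}^{\otimes n}),\qquad\psi(a)=\cores_{L/F}(a\cup\beta).
\]
The next lemma is an instance of Kummer theory for an isogeny of tori; see \cite{Su} for the general method.

\begin{lem}\label{lem:kummer}
The map $\psi$ is onto. Its kernel consists of the elements $\tau(b)^cb^{-1}e^{q'}$ with $b,e\in L^*$.
\end{lem}

\begin{proof}
Let $\Lambda=\ZZ_{(p)}[G]$. Since $\ord_p(c^{|G|}-1)=\ord_pq'$, there is an exact sequence
\[
0\to\Lambda\xrightarrow{\ \tau-c\ }\Lambda\xrightarrow{\ 1\mapsto\beta\ }W\to0.
\]
Tensor it with the divisible group $\bar F^*$. With $P=\Lambda\otimes\bar F^*$, we obtain an exact sequence of Galois modules
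\begin{equation}\label{eq:isog}
0\to W\otimes\mu_{q'}\to P\xrightarrow{\ (\tau-c)\otimes1\ }P\to0.
\end{equation}
By Shapiro's lemma and Hilbert 90, $H^1(F,P)=0$. The map $a\mapsto\sum_{g\in G}g\otimes g(a)$ identifies $L^*\otimes\ZZ_{(p)}$ with $H^0(F,P)$, and under it $(\tau-c)\otimes1$ becomes $\tau^{-1}-c$. So the connecting map is an isomorphism
\[
(L^*\otimes\ZZ_{(p)})/(c\tau-1)\xrightarrow{\ \cong\ }H^1(F,\mu_{q'}^{\otimes n}).
\]
Both sides are killed by $q'$, so the left side equals $L^*/(q',c\tau-1)$.

To identify the connecting map, apply the same construction to the resolution $\Lambda\xrightarrow{q'}\Lambda$ of $\Lambda/q'$. This gives the Kummer sequence of $L$, induced to $F$, together with a morphism to \eqref{eq:isog} which is the identity on the right-hand terms. Hence the connecting map is the Kummer map $L^*\to H^1(L,\mu_{q'})=H^1(F,\Lambda\otimes\mu_{q'})$, followed by the map induced by $\Lambda\to W$. This composite is $\psi$.
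\end{proof}

\subsection{Dividing a cycle}
Keep the notation of \S\ref{sec:kummer}, and assume $F\subset K=\QQ(\omega)$, where $\omega$ has order $N$ divisible by $q'$. Put $\zeta=\omega^{N/q}$ and $\Gamma=\Gamma_q(\zeta)$. To integers $e_i$ $(0<i<N)$ we attach a cycle over $F$ and an element of $L^*$:
\begin{equation}\label{eq:A}
\CA=\sum_ie_i\Nm_{K/F}\CZ_{n,N}(\omega^i),\qquad a=\Nm_{K/L}\prod_i(1-\omega^i)^{e_ii^m}.
\end{equation}

\begin{thm}\label{thm:divide}
Let $M\mid q$. The class of $\CA$ is divisible by $M$ in $CH^n(F,2n-1)$ if and only if
\begin{equation}\label{eq:solve}
a=\tau(b)^c\,b^{-1}\epsilon^M\quad\text{for some }b,\epsilon\in L^*.
\end{equation}
Given a solution, put
\[
f=\Nm_{K/L}\Bigl(\prod_i\ell_{1-\omega^i}^{\,e_ii^m}\Bigr)\cdot\ell_{\tau b}^{-c}\,\ell_b\,\ell_\epsilon^{-M}\in L(v)
\]
and
\begin{multline*}
\CU=\sum_ie_i\Nm_{K/F}\Bigl(\CV_{n,N}(\omega^i)+\kappa\,[1-\omega^i]\times\CS_{N,q}(\omega,i)\Bigr)\\
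-\kappa\Nm_{L/F}\Bigl(C(f)\times\Gamma^m+[\tau b]\times\CS_{q,q}(\zeta,s)\Bigr).
\end{multline*}
Then $\CX:=\frac1M(\CA-\partial\CU)$ is an elementary \textup{(}in particular, integral\textup{)} cycle, $M\CX$ is homologous to $\CA$, and
\begin{equation}\label{eq:X}
\CX\equiv\kappa\Nm_{L/F}([\epsilon]\times\Gamma^m)\pmod{q/M}.
\end{equation}
\end{thm}

\begin{proof}
Take $\beta=(\omega^{N/q'})^{\otimes m}$. By \eqref{eq:etale} and the projection formula, $c_{q'}(\CA)=\pm\psi(a)$. If the class of $\CA$ is divisible by $M$, then so is $\psi(a)$, and Lemma \ref{lem:kummer} gives \eqref{eq:solve}.

Conversely, assume \eqref{eq:solve}. It says that $f(0)=1$, so $C(f)$ is defined. By Lemma \ref{lem:div} and Proposition \ref{prop:cong}, we have modulo $q$
\begin{align*}
\partial\CV_{n,N}(\omega^i)&\equiv\CZ_{n,N}(\omega^i)-\kappa\,[1-\omega^i]\times\Gamma_N(\omega^i)^m,\\
\partial\bigl([1-\omega^i]\times\CS_{N,q}(\omega,i)\bigr)&\equiv[1-\omega^i]\times\bigl(\Gamma_N(\omega^i)^m-i^m\Gamma^m\bigr),\\
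\partial\bigl(C(f)\times\Gamma^m\bigr)&\equiv\Bigl(c[\tau b]-[b]+M[\epsilon]-\sum_ie_ii^m\Nm_{K/L}[1-\omega^i]\Bigr)\times\Gamma^m,\\
\partial\bigl([\tau b]\times\CS_{q,q}(\zeta,s)\bigr)&\equiv\tau\bigl([b]\times\Gamma^m\bigr)-c[\tau b]\times\Gamma^m.
\end{align*}
The last line uses $\Gamma_q(\zeta^s)=\tau\Gamma$. Take norms and add, noting that $\Nm_{L/F}\circ\,\tau=\Nm_{L/F}$. What remains is
\[
\partial\CU\equiv\CA-\kappa M\Nm_{L/F}([\epsilon]\times\Gamma^m)\pmod q.
\]
Thus $\CX$ is elementary and satisfies \eqref{eq:X}. It is closed, because $M\partial\CX=0$ and the groups of precycles are torsion-free.
\end{proof}

\subsection{Abelian number fields}

\begin{thm}\label{thm:main}
Let $F$ be an abelian number field and $n\geq2$. Every class in $CH^n(F,2n-1)$ is represented by an elementary cycle, that is, by an integer combination of norms of products of the precycles \eqref{eq:list}.
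\end{thm}

\begin{proof}
The classes with an elementary representative form a subgroup, and it contains the torsion by Theorem \ref{thm:tors}. Given $x\in\HH_n(F)$ and a prime $p$, it suffices to find $d$ prime to $p$ such that $dx$ lies in this subgroup. Write $\CB\sim\CB'$ if $\CB-\CB'$ is congruent modulo $p$ to the boundary of an elementary precycle.

\smallskip\noindent\emph{Step 1: the case $\mu_{2p}\subset F$.}
Fix $\rho\in F$ of order $p$. Call a class \emph{good} if it has an elementary representative $\CX$ with
\begin{equation}\label{eq:good}
\CX\sim[u]\times\Gamma_p(\rho)^m\quad\text{for some }u\in F^*.
\end{equation}
We shall make $dx$ good.

First observe that any integer combination of precycles $\Nm_{E/F}([u']\times\Gamma_N(\xi)^m)$ with $p\mid N$ satisfies \eqref{eq:good}. Indeed, if $\xi^{N/p}=\rho^i$, then $\CS_{N,p}(\xi,1)$ and $\CS_{p,p}(\rho,i)$ allow us to replace $\Gamma_N(\xi)^m$ by $i^m\Gamma_p(\rho)^m$. This factor is defined over $F$, and can be taken out of the norm. The remaining factor lies in $Z^1(F,1)$, and so differs from a single $[u]$ by some $\partial C(f)$.

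It follows that the good classes form a subgroup. By \eqref{eq:V} and Lemma \ref{lem:tors}(b), this subgroup contains the $p$-primary torsion.

Choose $N_0$ divisible by $2p$ with $F\subset K_0=\QQ(\mu_{N_0})$. By (D) and Theorem \ref{thm:AJ}, some multiple $dMx$, with $p\nmid d$ and $M$ a power of $p$, is an integer combination of classes $\Nm_{K_0/F}\CZ_{n,N_0}(\xi)$ with $\xi$ of order $N_0$. Take $q\geq\max(q_0,pM)$, and $N=N_0p^r$ divisible by $q'$. Since $p\mid N_0$, the solutions of $\alpha^{p^r}=\xi$ have order $N$ and are conjugate over $K_0$. So \eqref{eq:dist} shows that $dMx$ is represented by a cycle $\CA$ of the form \eqref{eq:A}.

Theorem \ref{thm:divide} now provides an elementary cycle $\CX$ with $M\CX=dMx$ in $\HH_n(F)$. Its class is good, by \eqref{eq:X} and the observation above. The difference $dx-\CX$ is $p$-primary torsion, so $dx$ is good.

\smallskip\noindent\emph{Step 2: descent.}
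In general, apply Step 1 over $F'=F(\mu_{2p})$. We get an elementary cycle $\CX$ over $F'$ which represents $dx$ and satisfies \eqref{eq:good}. Then $\Nm_{F'/F}\CX$ represents $d[F':F]x$. This settles every case except that in which $p=2$ and $[F':F]=2$.

In that case $\rho=-1$ lies in $F$, so $\Nm_{F'/F}\CX\sim[u]\times\Gamma_2(-1)^m$ for some $u\in F^*$. As $c_2(2dx)=0$, we find from (A) that $u=u_0^2$ with $u_0\in F^*$. Now $[u]=2[u_0]+\partial C(\ell_{u_0}^2/\ell_u)$, and hence $\Nm_{F'/F}\CX\sim0$. In other words,
\[
\Nm_{F'/F}\CX=2\CX'+\partial\CU'
\]
with $\CX'$ and $\CU'$ elementary. Then $\CX'$ is closed, and its class differs from $dx$ by torsion.
\end{proof}

\section{Denominators}

Let $\omega$ have order $N\geq1$, let $F=\QQ(\omega)$, and put $\CZ=\CZ_{n,N}(\omega)$. Beilinson's class is $\Xi=\CZ/(m!\,N^m)\in\HH_n(F)\otimes\QQ$. Define its \emph{denominator} $D(n,N)$ as the least positive integer $D$ such that $D\,\Xi$ lies in the image of $\HH_n(F)$. It divides $m!\,N^m$. A prime $p\mid m!\,N^m$ divides the quotient exactly when $\CZ$ is divisible by $p$ modulo torsion.

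\subsection{Cyclotomic fields}
Fix a prime $p$, let $L=F(\mu_{2p})$, and let $\rho$ have order $p$. Use $\rho^{\otimes m}$ to identify $H^1(L,\mu_p^{\otimes n})$ with $L^*/L^{*p}$. By \eqref{eq:etale} and Theorem \ref{thm:soule}, the image of $c_p(\CZ)$ there generates the same subgroup as
\begin{equation}\label{eq:eta}
\eta:=\begin{cases}1-\omega&\text{if }p\mid N,\\[2pt] \prod_{j=1}^{p-1}(1-\theta\rho^j)^{j^m}&\text{if }p\nmid N,\end{cases}
\end{equation}
where in the second case $\theta\in\mu_N$ is defined by $\theta^p=\omega$.

\begin{lem}\label{lem:eta}
If $\CZ$ is divisible by $p$ modulo torsion, then $\eta\in\mu(L)L^{*p}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tors}(b), the image under $c_p$ of the torsion of $\HH_n(L)$ is generated by some $c_p(\CT(\xi))$. By \eqref{eq:etale}, this is a power of $(1-\xi)/(1-\xi^{-1})=-\xi$.
\end{proof}

\begin{lem}\label{lem:kron}
Let $\delta\in\mu(L)L^{*p}$ be an algebraic integer, all of whose conjugates have absolute value at most $p$. Then $\delta\bar\delta\in\{1,2^p\}$.
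\end{lem}

\begin{proof}
We have $\delta\bar\delta=(y\bar y)^p$ for some $y\in L^*$. Here $y\bar y$ is a totally positive algebraic integer whose conjugates are at most $p^{2/p}<2.1$. By Kronecker's theorem, its largest conjugate has the form $2+2\cos(2\pi/r)$. This forces $r\in\{3,4\}$, so $y\bar y\in\{1,2\}$.
\end{proof}

\begin{thm}\label{thm:denom}
\textup{(a)} If $N\nmid6$, then $D(n,N)$ and $(n-1)!\,N^{n-1}$ have the same $p$-part for every $p\mid2N$.

\textup{(b)} If $\phi(N)\geq\max(4,n-4)$, then $D(n,N)=(n-1)!\,N^{n-1}$.

\textup{(c)} Let $N\geq2$, and let $p\equiv\pm1\pmod N$ be an odd prime with $(p-1)\mid(n-1)$. Then $\CZ$ is divisible by $p$ in $\HH_n(F)$. In particular $D(n,N)<(n-1)!\,N^{n-1}$ for $n=2p-1$.
\end{thm}

\begin{proof}
(a) For $p\mid2N$ we have $\eta=1-\omega'$, where $\omega'$ has order $N$ or $2N$. If $\eta\in\mu(L)L^{*p}$, then Lemma \ref{lem:kron} shows that this order is $6$ or $2$, so that $N\mid6$. Now apply Lemma \ref{lem:eta}.

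(b) By (a) and Lemma \ref{lem:eta}, it is enough to rule out $\eta\in\mu(L)L^{*p}$ for primes $p\leq m$ with $p\nmid2N$. Let $k\in\{1,\ldots,p-1\}$ be congruent to $-m$ modulo $p-1$.

Suppose first that $k=p-1$. Modulo $p^{\text{th}}$ powers,
\begin{equation}\label{eq:split}
\eta\equiv\prod_{j=1}^{p-1}(1-\theta\rho^j)=\frac{1-\theta^p}{1-\theta}.
\end{equation}
This is a unit, and a sum of $p$ roots of unity. If it lies in $\mu(L)L^{*p}$, then Lemma \ref{lem:kron} gives $|1-\theta^p|=|1-\theta|$, so $N$ divides $p-1$ or $p+1$. In that case $\phi(N)\leq\frac{p+1}2$. But $m\geq p$ and $(p-1)\mid m$ give $m\geq2p-2$. Hence $\phi(N)\geq\max(4,2p-5)>\frac{p+1}2$, a contradiction.

For $k\leq p-2$ we use Kummer's logarithmic derivatives. The ring $R=\ZZ[\theta]/p$ has $\FF_p$-basis $1,\theta,\ldots,\theta^{\phi(N)-1}$, and $1-\theta$ is a unit in it. Sending $\rho$ to the truncated exponential $e^X$ identifies $\mathcal O_L/p$ with $R[X]/(X^{p-1})$. The homomorphism
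\[
(\mathcal O_L/p)^*\to R[X]/(X^{p-2}),\qquad g\mapsto g'/g,
\]
kills $p^{\text{th}}$ powers and takes $\mu(L)$ into $\FF_p$. So if $\eta\in\mu(L)L^{*p}$, then $\eta'/\eta\in\FF_p$.

Put $\lambda_k(T)=(T\frac d{dT})^{k-1}\frac T{1-T}$. The coefficient of $X^{k-1}/(k-1)!$ in $\eta'/\eta$ is
\[
-\sum_{j=1}^{p-1}j^{m+k}\lambda_k(\theta)=\lambda_k(\theta).
\]
For $k=1$ this is $\theta/(1-\theta)$, which is not in $\FF_p$ because $1$ and $\theta$ are independent. For $k\geq2$ we have $\lambda_k(T)=TA(T)/(1-T)^k$, where $A\in\ZZ[T]$ is the Eulerian polynomial of degree $k-2$, with $A(0)=1$. Since $k-2\leq p-4\leq n-5<\phi(N)$, we get $\lambda_k(\theta)\neq0$. In both cases $\eta'/\eta\notin\FF_p$.

(c) Here \eqref{eq:split} applies, and its right-hand side is $1$ or $-\theta^{-1}$, which is a $p^{\text{th}}$ power. As $[L:F]$ is prime to $p$, we conclude that $c_p(\CZ)=0$. So $\CZ$ is divisible by $p$, by (A). For $n=2p-1$ we also have $p\mid(n-1)!$.
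\end{proof}

Taking $N=p+1$ in (c), we see that the conclusion of (b) can already fail at $n=2N-3$.

\begin{rem}\label{rem:KY}
For $n\geq4$ we have $\ord_2((n-1)!)>\ord_2(n-3)$. By (a), if $N\nmid6$ then no integral cycle represents $(n-3)N^{n-1}\Xi$. So the formulas of \cite[\S4.4]{KY} cannot be repaired without changing their denominators. The rational results of \cite[\S3]{KY} are not affected.
\end{rem}

\begin{rem}\label{rem:needed}
Let $F=\QQ(\mu_5)$ and $n=11$, so that $\HH_n(F)$ has rank $2$. By Theorem \ref{thm:AJ}, Lemma \ref{lem:tors}(c) and \eqref{eq:dist}, every class $\CZ_{n,N}(\xi)$ with $\xi\in F$ is an integer combination of $\CZ_{n,1}(1)$ and the $\CZ_{n,5}(\omega)$ with $\omega$ of order $5$. The latter are divisible by $11$, by (c). So these classes do not generate $\HH_n(F)$, even modulo torsion.
\end{rem}

\subsection{The field $\QQ$}
Even weights were settled in Remark \ref{rem:Qeven}. For odd $n$ we have $\HH_n(\QQ)\cong\ZZ\oplus\ZZ/2\ZZ$, with torsion generated by $\CE_n$. The link between these groups and Vandiver's conjecture is well known, cf.\ \cite{Ku}. For our cycles it takes the following form.

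\begin{prop}\label{prop:vandiver}
The following are equivalent:
\begin{enumerate}
\item[(i)] no odd prime $p$ divides the class number of $\QQ(\mu_p)^+$;
\item[(ii)] $\CZ_{n,1}(1)$ and $\CE_n$ generate $CH^n(\QQ,2n-1)$ for all odd $n\geq3$;
\item[(iii)] $D(n,1)=(n-1)!$ for all odd $n\geq3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\CZ=\CZ_{n,1}(1)$. In $H^1(\QQ,\mu_2^{\otimes n})=\QQ^*/\QQ^{*2}$ we have $c_2(\CZ)=2$ by Theorem \ref{thm:soule}, and $c_2(\CE_n)=-1$. So $\CZ$ is not divisible by $2$ modulo torsion.

For odd $p$, the class $\CZ$ is divisible by $p$ modulo torsion if and only if $c_p(\CZ)=0$. By \eqref{eq:eta}, this means that $\eta=\prod_j(1-\rho^j)^{j^m}$ is a $p^{\text{th}}$ power in $\QQ(\mu_p)$. The condition depends only on $m$ modulo $p-1$. It fails if $(p-1)\mid m$, since then $\eta\equiv p$. Otherwise let $i\equiv-m\pmod{p-1}$ with $2\leq i\leq p-3$. Modulo $p^{\text{th}}$ powers, $\eta$ generates the same group as the cyclotomic unit $E_i$ of \cite[\S8.3]{Wa}. By \cite[Thm.~8.14]{Wa}, $p$ divides the class number of $\QQ(\mu_p)^+$ exactly when $E_i$ is a $p^{\text{th}}$ power for some even $i$ in this range.

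This proves that (i) and (ii) are equivalent, and clearly (ii) implies (iii). If (i) fails at $p$, we may choose $m\geq p$ in the corresponding residue class, and then (iii) fails.
\end{proof}

\end{document}
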